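\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\oC}{\overline{C}}
\newcommand{\oa}{\overline{a}}
\newcommand{\oc}{\overline{c}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\ds}{\displaystyle}

\title{\bf Consistency-around-a-hexagon from\\ M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Kels's theorem that the type-A and type-C systems of hex equations satisfy consistency-around-a-hexagon. When three consecutive variables on the hexagon are fixed, the equations centered at them become M\"obius transformations between the other three. For the three most general type-A equations, including the elliptic one, a change of coordinates turns these equations into $w_1=w_2$, $w_2=w_3$, $w_3=w_1$. The change of coordinates exists because two M\"obius transformations that agree at three points are equal. Every other case is an explicit limit of these. The proof requires neither quad polynomials, nor their consistency on a cube, nor computer algebra.
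\end{abstract}

\section{Introduction}

Many integrable lattice equations can be found as saddle-point equations for solutions of the Yang-Baxter equation. The star-triangle relation leads in this way \cite{BKS} to three-leg forms of the quad equations classified by Adler, Bobenko, and Suris (ABS) \cite{ABS,ABS2}, whose integrability is expressed by consistency-around-a-cube (CAC). Interaction-round-a-face models lead instead to four-leg equations in five variables, known as face-centered quad equations \cite{KelsIRF}.

Kels \cite{KelsHex} placed six face-centered quad equations on a hexagon, one centered at each vertex, and called the result a system of hex equations. His main theorem \cite[Theorem 2]{KelsHex} states that for six type-A equations and seven pairs of type-C equations such a system satisfies consistency-around-a-hexagon (CAH): two of its equations determine two neighbouring variables from the other four, and the remaining equations then hold automatically. This is what allows the system to evolve in the hexagonal lattice. The theorem is established there by direct verification, which in the elliptic case involves polynomials of degree ten in the central variable.

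A more structural route is also known. As noted in \cite{GKV}, hex equations coincide with the corner equations on an octahedron that were studied by Boll, Petrera, and Suris. Their proof of consistency \cite[Section 4]{BPS1} introduces an auxiliary field and appeals to CAC for the ABS equations; the extension to asymmetric systems is indicated in a remark. Other proofs use elimination identities and octahedron relations \cite{BPS2,RV}. These arguments all rest on the ABS polynomials and on the equivalence of each polynomial with its three-leg forms. That equivalence is obtained equation by equation, and for $Q4$ it requires a calculation with several elliptic identities \cite{ABS,AS}.

The purpose of this paper is to prove the whole theorem from the four-leg equations alone. The only fact needed about elliptic functions is the factorisation of $\wp(u)-\wp(v)$, and the only calculation in the elliptic case is the cancellation of one factor in a product of two fractions.

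Several ingredients have precedents. The auxiliary variable $w$ below is the auxiliary field of \cite{BPS1}, and Proposition \ref{prop:closure} is a geometric form of the elimination identities in \cite[Section 2]{BPS2}. The statement of Lemma \ref{lem:exchange} is the known equivalence of two three-leg forms of a type-Q equation \cite{ABS,AS}, and the points used to prove it are singular solutions in the sense of \cite{ABS2,AJ}. Treating $\sigma(z)$, $\sinh z$, and $z$ together, and obtaining simpler equations as limits, are standard \cite{AS}. What appears to be new is the proof of the lemma by comparison at these points, with no polynomial in between, and the resulting self-contained proof of CAH for all thirteen systems.

The equations and the theorem are stated in Section \ref{sec:hex}, and the proof is given in Section \ref{sec:proof}. Appendix \ref{app:A4} relates the four-leg and polynomial forms of the elliptic equation.

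\section{Four-leg equations and systems of hex equations}\label{sec:hex}

\subsection{Face-centered quad equations}

A face-centered quad equation $C(x;x_a,x_b,x_c,x_d;(\al_1,\al_2),(\bt_1,\bt_2))=0$ is defined in \cite{KelsIRF,KelsHex} by a four-leg equation
\begin{equation}\label{4leg}
a(x;x_a;\bt_1-\al_2)\,c(x;x_d;\bt_2-\al_1)=a(x;x_b;\bt_2-\al_2)\,c(x;x_c;\bt_1-\al_1).
\end{equation}
In the additive cases the product on each side is replaced by a sum. The polynomial $C$ results from clearing denominators, up to a factor that depends only on $x$ and the parameters. The functions $a$ and $c$ will be called legs, and type-A equations are those with $c=a$.

The three most general type-A equations are given by an odd function $[z]$ and an even function $\varphi(u)$,
\begin{equation}\label{cases}
\begin{array}{c|ccc}
 & A4 & A3_{(1)} & A2_{(1;\,1)}\\ \hline
{[z]} & \sigma(z) & \sinh(z/2) & z\\
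\varphi(u) & \wp(u) & \cosh u & u^2
\end{array}
\end{equation}
where $\sigma$ and $\wp$ are the Weierstrass functions. For $x=\varphi(u)$ and $y=\varphi(v)$ their leg is
\begin{equation}\label{leg}
a(x;y;t)=\frac{[u+v+t]\,[u-v+t]}{[u+v-t]\,[u-v-t]}=\kappa\,\frac{\varphi(u+t)-y}{\varphi(u-t)-y}.
\end{equation}
Here $\kappa=\sigma(u+t)^2/\sigma(u-t)^2$ for $A4$, and $\kappa=1$ otherwise. For $A4$ the second equality is the classical formula \cite[\S20.53]{WW}
\begin{equation}\label{weier}
\sigma(u+v)\,\sigma(u-v)=\sigma(u)^2\sigma(v)^2\bigl(\wp(v)-\wp(u)\bigr),
\end{equation}
and in the other two cases it is elementary.

The legs of the remaining equations are listed in Table \ref{tab:legs}. The equation \eqref{4leg} does not depend on which preimage $u$ of $x$ is used: the change $u\to-u$ inverts every leg, and the factors produced by a period cancel. Most importantly, for generic $x$ and $t$, \emph{every leg is an invertible M\"obius transformation of $y$}.

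\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|c||l|c}
Type-A & $a(x;y;t)$ & Type-C & $c(x;y;t)$\\ \hline
$A3_{(1)}$ & \eqref{leg} & $C3_{(1/2;\,1/2;\,0)}$ & $(1-Te^uy)/(e^u-Ty)$\\ \hline
 & & $C3_{(1/2;\,0;\,1/2)}$ & $1+T^2x^2-2Txy$\\
$A3_{(0)}$ & $(Tx-y)/(T^{-1}x-y)$ & $C3_{(1;\,0;\,0)}$ & $1-Txy$\\
 & & $C3_{(0;\,0;\,0)}$ & $Ty$\\ \hline
$A2_{(1;\,1)}$ & \eqref{leg} & $C2_{(1;\,1;\,0)}$ & $(y+t+u)/(y+t-u)$\\ \hline
 & & $C2_{(1;\,0;\,1)}$ & $(x+t)^2-y$\\
$A2_{(1;\,0)}$ & $(x+t-y)/(x-t-y)$ & $C2_{(1;\,0;\,0)}$ & $x+y+t$\\
 & & $C1_{(1)}$ & $y$\\ \hline
$A2_{(0;\,0)}$ & $t/(x-y)$ & $C2_{(0;\,0;\,0)}$ & $(y+t)/(2x)$\\
(additive) & & $C1_{(0)}$ & $-y/2$\\ \hline
\end{tabular}
\caption{The legs of \cite[Appendix A]{KelsHex}, with $T=e^t$. A type-C equation takes its leg $a$ from the left of its block. In the second block both legs have been multiplied by $T$ (and one by a sign), which leaves \eqref{4leg} unchanged. In the third block $u=-\sqrt{x}$.}
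\label{tab:legs}
\end{table}

\subsection{Consistency-around-a-hexagon}

Let $X_n$, $n\in\mathbb{Z}/6\mathbb{Z}$, be variables on consecutive vertices of a hexagon. For two face-centered quad equations $C$ and $\oC$, the system of hex equations is
\begin{equation}\label{hex}
\begin{aligned}
(E_1)&&\quad \oC\bigl(X_1;X_6,X_5,X_2,X_3;(\bt_2,\al_2),(\bt_1,\al_1)\bigr)&=0,\\
(E_2)&&\quad C\bigl(X_2;X_3,X_4,X_1,X_6;(\bt_2,\al_1),(\bt_1,\al_2)\bigr)&=0,\\
(E_3)&&\quad C\bigl(X_3;X_2,X_4,X_1,X_5;(\bt_2,\bt_1),(\al_1,\al_2)\bigr)&=0,\\
(E_4)&&\quad C\bigl(X_4;X_3,X_2,X_5,X_6;(\bt_2,\al_2),(\bt_1,\al_1)\bigr)&=0,\\
(E_5)&&\quad \oC\bigl(X_5;X_6,X_1,X_4,X_3;(\bt_2,\al_1),(\bt_1,\al_2)\bigr)&=0,\\
(E_6)&&\quad \oC\bigl(X_6;X_5,X_1,X_4,X_2;(\bt_2,\bt_1),(\al_1,\al_2)\bigr)&=0.
\end{aligned}
\end{equation}
Thus $E_n$ is centered at $X_n$ and does not contain $X_{n+3}$. A type-A system has $C=\oC$ equal to one of the six type-A equations. A type-C system has $(C,\oC)$ equal, in either order, to one of
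\begin{equation}\label{pairs}
\bigl(C3_{(1/2;\,1/2;\,0)},C3_{(1/2;\,0;\,1/2)}\bigr),\qquad
\bigl(C2_{(1;\,1;\,0)},C2_{(1;\,0;\,1)}\bigr),\qquad
\bigl(C1_{(1)},C2_{(0;\,0;\,0)}\bigr),
\end{equation}
or has $C=\oC$ equal to one of $C3_{(1;\,0;\,0)}$, $C3_{(0;\,0;\,0)}$, $C2_{(1;\,0;\,0)}$, $C1_{(0)}$.

\begin{thm}[Consistency-around-a-hexagon \cite{KelsHex}]\label{thm:CAH}
Take any type-A or type-C system \eqref{hex}, and any $i\in\mathbb{Z}/6\mathbb{Z}$. The equations $E_{i+2}$ and $E_{i+1}$ determine $X_{i+4}$ and $X_{i+5}$ uniquely as rational functions of $X_i,X_{i+1},X_{i+2},X_{i+3}$, and these functions satisfy the other four equations.
\end{thm}

As the conclusion is an identity between rational functions, the variables and parameters may be taken to be generic in the proof. It then extends by continuity to all values for which the polynomials are defined and the two linear equations have nonzero leading coefficients.

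Two ways of writing \eqref{hex} will be used. First set
\begin{equation}
(X_1,\ldots,X_6)=(y_3,x_2,x_1,x_3,y_2,y_1),\qquad
(s_1,s_2,s_3)=(\bt_1-\bt_2,\ \al_1-\bt_2,\ \al_2-\bt_2),
\end{equation}
so that $x_k$ and $y_k$ are on opposite vertices. If $a,c$ are the legs of $C$, and $\oa,\oc$ are those of $\oC$, the six equations are
\begin{align}
a(x_k;x_i;s_i-s_k)\,c(x_k;y_i;s_j)&=a(x_k;x_j;s_j-s_k)\,c(x_k;y_j;s_i),\label{Ex}\\
\oa(y_k;y_i;s_i-s_k)\,\oc(y_k;x_i;s_j)&=\oa(y_k;y_j;s_j-s_k)\,\oc(y_k;x_j;s_i),\label{Ey}
\end{align}
where $\{i,j,k\}=\{1,2,3\}$. In particular, exchanging $C$ and $\oC$ only rotates the hexagon by $\pi$.

Second, suppose that all four legs are \eqref{leg}. Set $(p_1,p_2,p_3)=(s_1,s_1-s_2,s_1-s_3)$ and $p_{n+3}=p_n$. Since $a(x;y;-t)=1/a(x;y;t)$, the equation $E_n$ is
\begin{equation}\label{cyclic}
\begin{split}
&a(X_n;X_{n+1};p_n)\,a(X_n;X_{n+2};p_{n+1}-p_n)\\
&\qquad=a(X_n;X_{n-1};p_{n-1})\,a(X_n;X_{n-2};p_{n+1}-p_{n-1}).
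\end{split}
\end{equation}
These systems are therefore invariant under the rotation $n\to n+1$.

\section{Consistency from M\"obius transformations}\label{sec:proof}

\subsection{Three consecutive vertices}

Fix generic values of $X_{n-1},X_n,X_{n+1}$. Each of $E_{n-1},E_n,E_{n+1}$ then involves two of the other three variables, say $z$ and $z'$. These are not on opposite vertices, so by \eqref{Ex} and \eqref{Ey} the equation has the form
\begin{equation}\label{graph}
\mu\,\ell(z)=\mu'\,\ell'(z'),\qquad\text{or}\qquad \mu+\ell(z)=\mu'+\ell'(z'),
\end{equation}
where $\ell,\ell'$ are legs and $\mu,\mu'$ are finite nonzero constants. With denominators cleared, this is the graph of an invertible M\"obius transformation of the Riemann sphere. The three equations thus give a cycle of transformations
\begin{equation}\label{cycle}
X_{n-2}\ \xrightarrow{\ E_n\ }\ X_{n+2}\ \xrightarrow{\ E_{n+1}\ }\ X_{n+3}\ \xrightarrow{\ E_{n-1}\ }\ X_{n-2}.
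\end{equation}

\begin{prop}\label{prop:closure}
For every type-A or type-C system and every $n$, the composition \eqref{cycle} is the identity. Equivalently, for generic $X_{n-1},X_n,X_{n+1}$, any two of $E_{n-1},E_n,E_{n+1}$ imply the third.
\end{prop}

This will be proved in Sections \ref{sec:master} and \ref{sec:limits}. The theorem follows by moving around the hexagon.

\begin{proof}[Proof of Theorem \ref{thm:CAH}]
Write the indices for $i=1$; the argument is the same for any $i$. Let $X_1,\ldots,X_4$ be generic. The equation $E_3$ gives $X_5$ as an invertible M\"obius transformation of $X_1$, with coefficients depending on $X_2,X_3,X_4$. Hence $X_5$ is uniquely determined and the triple $(X_3,X_4,X_5)$ is generic. In the same way $E_2$ determines $X_6$ from $X_4$, and the triple $(X_6,X_1,X_2)$ is generic. Proposition \ref{prop:closure} with $n=2$ and $n=3$ now gives $E_1$ and $E_4$. With $n=1$ and $n=4$ it then gives $E_6$ and $E_5$.
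\end{proof}

\subsection{The equations \texorpdfstring{$A4$, $A3_{(1)}$, and $A2_{(1;\,1)}$}{A4, A3(1), and A2(1;1)}}\label{sec:master}

In this subsection $a$ is the leg \eqref{leg}.

\begin{lem}\label{lem:exchange}
For generic $x=\varphi(u)$, $x'=\varphi(u')$, $s$, $s'$, the equations
\begin{align}
a(x;y;s')&=a(x;x';s'-s)\,a(x;w;s),\label{first}\\
a(x';y;s)&=a(x';x;s-s')\,a(x';w;s'),\label{second}
\end{align}
define the same M\"obius transformation $w\mapsto y$.
\end{lem}

\begin{proof}
Consider the two points
\begin{equation}\label{points}
(w,y)=\bigl(\varphi(v+s),\varphi(v+s')\bigr),\qquad v=\pm u.
\end{equation}
By \eqref{leg}, both sides of \eqref{first} vanish for $v=u$, and both are infinite for $v=-u$. So these points lie on the graph of \eqref{first}.

They also satisfy \eqref{second}. Indeed, with $g(z)=[z+u']/[z-u']$, the first form of \eqref{leg} and the oddness of $[z]$ give
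\[
a(x';\varphi(z);t)=\frac{g(z+t)}{g(z-t)}.
\]
Since $x=\varphi(v)$, equation \eqref{second} at the points \eqref{points} reads
\[
\frac{g(v+s+s')}{g(v-s+s')}=\frac{g(v+s-s')}{g(v-s+s')}\cdot\frac{g(v+s+s')}{g(v+s-s')},
\]
which is true.

The two transformations therefore agree at $w=\varphi(\pm u+s)$. The exchange $(u,s)\leftrightarrow(u',s')$ swaps \eqref{first} and \eqref{second}, so they also agree at $w=\varphi(\pm u'+s')$. These four points are generically distinct, and a M\"obius transformation is determined by its values at three points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closure} for the equations \eqref{cases}]
By the rotational symmetry of \eqref{cyclic} it is enough to take $n=3$, for which the fixed variables are $x_1,x_2,x_3$. For $\{i,j,k\}=\{1,2,3\}$, define a M\"obius transformation $w_j$ of $y_j$ by
\begin{equation}\label{wdef}
a(x_k;w_j;s_k)=\frac{a(x_k;y_j;s_i)}{a(x_k;x_i;s_i-s_k)}.
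\end{equation}
By Lemma \ref{lem:exchange}, exchanging $i$ and $k$ gives the same $w_j$, so $w_1,w_2,w_3$ are well defined. The equation \eqref{Ex} centered at $x_k$ now becomes $a(x_k;w_i;s_k)=a(x_k;w_j;s_k)$, that is, $w_i=w_j$. The three equations are thus
\[
w_1=w_2,\qquad w_2=w_3,\qquad w_3=w_1,
\]
and any two of them imply the third.
\end{proof}

\subsection{The degenerate cases}\label{sec:limits}

It remains to observe that the identity \eqref{cycle} survives limits. Take a system for which Proposition \ref{prop:closure} is known, and substitute
\begin{equation}\label{subst}
x_k\to f(x_k),\qquad y_k\to h(y_k),\qquad s_k\to s_k+\theta,
\end{equation}
where the invertible affine maps $f,h$ and the constant $\theta$ depend on a parameter $\La$. This only conjugates the composition \eqref{cycle}, which therefore remains the identity wherever its three factors are defined and invertible. The new equations are again \eqref{Ex} and \eqref{Ey}, with legs
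\begin{equation}\label{newlegs}
a\bigl(f(x);f(y);t\bigr),\quad
\frac{c\bigl(f(x);h(y);t+\theta\bigr)}{\rho},\quad
\oa\bigl(h(x);h(y);t\bigr),\quad
\frac{\oc\bigl(h(x);f(y);t+\theta\bigr)}{\orho}.
\end{equation}
Here $\rho$ and $\orho$ may be any nonzero factors independent of $y$ and $t$, since such factors cancel.

Suppose that as $\La\to+\infty$ the legs \eqref{newlegs} tend to those of a second system. The limiting legs are invertible M\"obius transformations, so the transformations defined by \eqref{graph} converge in $PGL_2(\mathbb{C})$ to those of the second system. Hence \eqref{cycle} is the identity for the second system as well.

For an additive equation the requirement is instead that its two legs in \eqref{newlegs} have the form $1+\varepsilon\ell$, where $\varepsilon=2/\La$ and $\ell$ tends to the additive leg. The conclusion is the same, because $(1+\varepsilon\mu)(1+\varepsilon\ell)=(1+\varepsilon\mu')(1+\varepsilon\ell')$ is equivalent to
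\[
\mu+(1+\varepsilon\mu)\,\ell=\mu'+(1+\varepsilon\mu')\,\ell'.
\]

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|l|c|c|c|c|c}
 & From & To $(C,\oC)$ & $f(x)$ & $h(y)$ & $\theta$ & $\rho$ & $\orho$\\ \hline
1 & $A3_{(1)}$ & $A3_{(0)}$ & $\La x/2$ & $\La y/2$ & $0$ & $1$ & $1$\\
2 & $A3_{(1)}$ & $C3_{(1/2;1/2;0)},\,C3_{(1/2;0;1/2)}$ & $x$ & $\La y/2$ & $-\log\La$ & $e^{-u}$ & $(\La x)^{-2}$\\
3 & row 2 & $C3_{(1;0;0)}$ & $\La x/2$ & $y$ & $-\log\La$ & $(\La x)^{-1}$ & $1$\\
4 & row 3 & $C3_{(0;0;0)}$ & $x$ & $y$ & $\log\La$ & $-\La x$ & $-\La x$\\ \hline
5 & $A2_{(1;1)}$ & $A2_{(1;0)}$ & $\La^2+2\La x$ & $\La^2+2\La y$ & $0$ & $1$ & $1$\\
6 & row 5 & $A2_{(0;0)}$ & $\La x$ & $\La y$ & $0$ & $1$ & $1$\\
7 & $A2_{(1;1)}$ & $C2_{(1;1;0)},\,C2_{(1;0;1)}$ & $x$ & $\La^2+2\La y$ & $-\La$ & $1$ & $(2\La)^{-2}$\\
8 & row 7 & $C2_{(1;0;0)}$ & $\La^2+2\La x$ & $y$ & $-\La$ & $-(2\La)^{-1}$ & $-2\La$\\
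9 & row 8 & $C1_{(1)},\,C2_{(0;0;0)}$ & $x$ & $\La y$ & $0$ & $\La$ & $\La x$\\
10 & row 8 & $C1_{(0)}$ & $\La x$ & $\La y$ & $-\La^2$ & $\La x-\La^2$ & $\La x-\La^2$\\ \hline
\end{tabular}
\caption{Limits $\La\to+\infty$ leading to the ten remaining systems. A single name means that $\oC=C$. In the last two columns $x$ is the first argument of the leg.}
\label{tab:limits}
\end{table}

Table \ref{tab:limits} gives such a limit for each remaining system. Every row is read off by inserting its entries into \eqref{newlegs} and comparing with Table \ref{tab:legs}. When the central variable is substituted, its preimage $u$ is chosen as follows:
\[
\cosh u=\La x/2:\quad e^u=\La x+O(\La^{-1}),\qquad\qquad
u^2=\La^2+2\La x:\quad u=\La+x+O(\La^{-1}).
\]
For example, in row 2 the leg $a$ is unchanged, $\oa$ tends to $(Tx-y)/(T^{-1}x-y)$, and
\[
c\sim\frac{e^{-u-t}-y}{e^{u-t}-y}=e^{-u}\,\frac{1-Te^uy}{e^u-Ty},\qquad
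\oc\sim\frac{\tfrac12\bigl(Tx+(Tx)^{-1}\bigr)-y}{\La^2x/(2T)}=\frac{1+T^2x^2-2Txy}{(\La x)^2}.
\]
In row 7 the leg $a$ is unchanged, $\oa$ tends to $(x+t-y)/(x-t-y)$, and
\[
c\sim\frac{-2\La(y+t+u)}{-2\La(y+t-u)},\qquad
\oc\sim\frac{(x+t)^2-y}{(2\La)^2}.
\]
The additive legs in rows 6, 9, and 10 come from
\begin{gather*}
\frac{\La x+t-\La y}{\La x-t-\La y}=1+\varepsilon\,\frac{t}{x-y-t/\La},\qquad
\frac{\La x+y+t}{\La x}=1+\varepsilon\,\frac{y+t}{2x},\\
\frac{\La x+\La y+t-\La^2}{\La x-\La^2}=1+\varepsilon\,\frac{\La y+t}{2(x-\La)}.
\end{gather*}

Reversing a pair in \eqref{pairs} only replaces $n$ by $n+3$. All systems have now been covered, which completes the proof of Proposition \ref{prop:closure} and of Theorem \ref{thm:CAH}.\qed

\section{Summary}

Consistency-around-a-hexagon has been proved for all type-A and type-C systems of hex equations. The proof uses two properties of the leg \eqref{leg}: it is a M\"obius transformation of the outer variable, and it is a ratio $g(v+t)/g(v-t)$. Together they give coordinates in which three consecutive equations are equalities between three numbers, and the degenerate systems inherit this by continuity.

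Two related questions have not been addressed here:
\begin{itemize}\setlength\itemsep{0em}
\item
Consistency on polytopes. The examples in \cite[Section 4]{KelsHex} combine hex equations with quad equations and lie outside Theorem \ref{thm:CAH}. Since \eqref{first} is itself a quad equation, the coordinates \eqref{wdef} may help to treat them uniformly.
\item
Classification. Proposition \ref{prop:closure} is a condition on only three M\"obius transformations, and could be a convenient starting point in a search for further consistent systems.
\end{itemize}

\appendix
\section{The polynomial form of \texorpdfstring{$A4$}{A4}}\label{app:A4}

The elliptic leg \eqref{leg} is the standard leg of $Q4$ \cite{ABS,AS}. The expression printed for it in \cite[Appendix A.3]{KelsHex} contains misprints, so it is recorded here how \eqref{leg} gives the polynomial $A4$ of \cite[Appendix A.1]{KelsHex}. This only identifies the equation, and is not a step in Section \ref{sec:proof}.

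Put $\al=\bt_1-\al_1$, $\bt=\bt_1-\al_2$, $\gm=\bt_1-\bt_2$, and
\[
(t_a,t_b,t_c,t_d)=(\bt,\ \gm-\bt,\ -\al,\ \al-\gm),\qquad P_m^\pm=\wp(u\pm t_m).
\]
Then \eqref{4leg} reads $\prod_m a(x;x_m;t_m)=1$. By \eqref{weier},
\[
\sigma(u\pm t_a)^2\sigma(u\pm t_b)^2\,(P_a^\pm-P_b^\pm)=\mp\,\sigma(2u\pm\gm)\,\sigma(t_a-t_b),
\]
and the same holds for $c,d$ with $\gm$ replaced by $-\gm$. All sigma functions therefore cancel, and the equation becomes $W(u)=W(-u)$, where
\[
W(u)=(P_a^--P_b^-)(P_c^--P_d^-)\prod_m(x_m-P_m^+).
\]
In terms of the polynomials $q,p_0,\ldots,p_4$ of \cite{KelsHex}, the addition theorem gives
\[
\wp(u+t)=-\frac{p_0(x,t)+2\wp'(u)\wp'(t)}{4q(x,t)},\qquad
\wp(u+t)\,\wp(u-t)=\frac{p_1(x,t)}{16q(x,t)}.
\]
Moreover $p_2$, $-p_3$, and $p_4$ are the coefficients of $2\wp'(u)$ in products of two, three, and four factors $p_0(x,\al_i)+2\wp'(u)\wp'(\al_i)$, provided that the factor $\wp'(\al_1)$ in the sum defining $p_3$ is read as $\wp'(\al_i)$. Collecting the monomials in $x_a,x_b,x_c,x_d$ shows that the printed polynomial $A4$, without its prefactor independent of these variables, equals
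\[
1024\,\frac{W(u)-W(-u)}{\wp'(u)}\,\prod_m q(x,t_m).
\]

\end{document}
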